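\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\PUSH}{\mathsf{PUSH}}
\newcommand{\POP}{\mathsf{POP}}
\newcommand{\INT}{\mathsf{INT}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\same}{\mathsf{sim}}
\newcommand{\dif}{\mathsf{dif}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\rt}{\mathit{root}}
\newcommand{\VT}{\mathrm{VTAM}}
\newcommand{\enc}[1]{\lceil #1\rceil}

\title{Visibly Tree Automata with Memory and Constraints on All Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Visibly tree automata with memory read a term bottom-up while maintaining a tree-shaped memory. Comon-Lundh, Jacquemard and Perrin added tests between memories and tests between brother subterms to their internal transitions, and proved emptiness decidable for several of the resulting classes. Their method excludes tests on push transitions.

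We allow any Boolean combination of the two tests on every transition, and we find the exact complexity of emptiness, universality and inclusion. With structural tests on memories, emptiness is EXPTIME-complete, and it becomes 2-EXPTIME-complete when brother tests are added. Universality and inclusion are 2-EXPTIME-complete in both cases. With syntactic tests on memories, emptiness is EXPTIME-complete, and brother tests make it undecidable. All lower bounds hold for the original classes. We also remove the finiteness hypothesis from the general emptiness criterion of these authors.
\end{abstract}

\maketitle

\section*{Introduction}

Automata used to verify programs on balanced trees have to compare what they have seen in two branches. To be useful for checking specifications, they should also be closed under Boolean operations and have a decidable emptiness problem. The \emph{visibly tree automata with memory} (VTAM) of Comon-Lundh, Jacquemard and Perrin~\cite{CJP} meet these requirements. A VTAM carries a tree as its memory, and each input symbol dictates whether the memory is pushed, popped or passed on. A transition of the last, \emph{internal}, kind may compare the shapes of the memories at the two sons. Alternatively, it may compare the two input subterms, as in the automata of Bogaert and Tison~\cite{BT}.

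The results of~\cite{CJP} leave two gaps. First, push and pop transitions carry no tests. The decision procedure relies on the regularity of the set of reachable memories, and a test on a push destroys this regularity \cite[Section~3.5]{CJP}. Second, the complexity is not determined. With structural tests, emptiness is placed in 2-EXPTIME and inclusion is shown decidable. With brother tests as well, emptiness is shown decidable without an explicit bound \cite[Theorem~4.4]{CJP}.

This paper closes both gaps. In Section~\ref{sec:model} we let every transition use both tests, check that determinization survives, and state the classification (Theorem~\ref{th:main}). In particular, the bound for emptiness with structural tests drops by one exponential, to the optimal EXPTIME, although the class is larger. The model with both tests on all transitions is 2-EXPTIME-complete.

The upper bounds come from an emptiness test for deterministic automata, given in Section~\ref{sec:empty}. It has two steps. We first write equations that count input terms up to three. This truncation is not exact, because a disequality test subtracts one from a count, but we prove that it never changes whether a count is zero. We then solve these infinitely many equations in exponential time, by treating exponentially many memories individually and all the others uniformly.

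Section~\ref{sec:lower} proves matching lower bounds, already for the classes of~\cite{CJP}. It also shows that syntactic tests on memories cannot be combined with brother tests. Finally, Section~\ref{sec:general} returns to the criterion \cite[Theorem~3.2]{CJP} for an arbitrary equivalence on memories, and shows that one of its two hypotheses is unnecessary.

\subsection*{Related Work}
The closest work is~\cite{CJP}, whose determinization adapts that of visibly pushdown automata~\cite{AM}. Ours follows the same idea. Summarizing the computation between a push and its matching pop is a standard technique for pushdown systems. Keeping a bounded number of witnesses for each state goes back to~\cite{BT}.

Emptiness is in EXPTIME for tree automata with one memory and equality tests~\cite{CC}, and so is satisfiability of flat Horn clauses~\cite{SV}. Neither formalism has disequalities. An EXPTIME bound for syntactic equalities and disequalities on internal transitions is stated in~\cite{CJP}. Seidl and Reu\ss~\cite{SR} prove decidability for $\mathcal H_1$ clauses with disequalities. Such clauses have linear heads, so they do not directly express a push under an equality test. Brother constraints have also been combined with global constraints modulo flat theories~\cite{BCGJV} and with height constraints~\cite{CG}, in automata without memory.

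\section{Preliminaries}

\subsection{Terms}
As in~\cite{CJP}, signatures are finite and all symbols have arity $0$ or $2$. We write $\Sigma_n$ for the symbols of arity $n$ and $\T(\Sigma)$ for the ground terms. The top symbol of $t$ is $\rt(t)$, and constants have height $1$. We use three congruences on terms:
\begin{itemize}
\item syntactic equality $=$;
\item structural equality $\equiv$, which holds when two terms become equal after their labels are erased;
\item the universal relation $\top$, which stands for the absence of a test.
\end{itemize}

\subsection{Tree Automata}
A tree automaton (TA) is a finite bottom-up automaton in the sense of~\cite{tata}. Two problems are known to be EXPTIME-complete \cite[Chapter~1]{tata}: universality of a TA, and emptiness of the intersection of a list of TA. By the usual binary coding, we may assume in both that there is only one constant. We also use the fact that alternating exponential space equals 2-EXPTIME~\cite{CKS}.

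\section{Visibly Tree Automata with Constraints on All Transitions}\label{sec:model}

\subsection{Definitions}
The binary symbols of the input signature $\Sigma$ are partitioned into categories $\PUSH$, $\INT_i$ and $\POP_{ij}$, for $i,j\in\{1,2\}$. Automata that are compared or combined share this partition. The memory signature $\Gamma$ contains a constant $\bot$. Let $R$ be an equivalence on $\T(\Gamma)$.

\begin{defi}
An \emph{$R$-automaton} $\A$ has a finite set $Q$ of states, a set $Q_{\mathsf f}\subseteq Q$ of final states, and finitely many rules. A rule for $a\in\Sigma_0$ has the form $a\to q(c)$ with $c\in\Gamma_0$. A rule for $f\in\Sigma_2$ has the form
\[
f\bigl(p_1(y_1),p_2(y_2)\bigr)\to q(y),
\]
where $y_1,y_2$ are distinct variables, except as stated below.
\begin{itemize}
\item If $f\in\PUSH$, then $y=h(y_1,y_2)$ for some $h\in\Gamma_2$.
\item If $f\in\INT_i$, then $y=y_i$.
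\item If $f\in\POP_{ij}$, then either $y_i=y=\bot$, or $y_i=h(z_1,z_2)$ and $y=z_j$, where $h\in\Gamma_2$ and $z_1,z_2$ are fresh variables.
\end{itemize}
Every binary rule carries a constraint, which is a Boolean combination of two tests. When the rule is applied at $f(t_1,t_2)$ with memories $m_1,m_2$ at the sons, the \emph{memory test} is $m_1\mathrel R m_2$ and the \emph{brother test} is $t_1=t_2$.
\end{defi}

The states of a binary rule $r$ are denoted by $p_1(r)$, $p_2(r)$ and $q(r)$. We write $t\to^*q(m)$ if some bottom-up run on $t$ respects the constraints and ends in the \emph{configuration} $q(m)$. The runs on two brothers are chosen independently, even when the brothers are equal. The language $L(\A)$ consists of the terms that reach a final state. The \emph{memory language} $M(\A,q)$ is the set of $m$ such that $t\to^*q(m)$ for some $t$.

The automaton is \emph{deterministic} if no two rules have the same left-hand side, up to renaming of variables, and jointly satisfiable constraints. Each term then reaches at most one configuration.

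We call an automaton \emph{restricted} if only the symbols of $\INT_1\cup\INT_2$ have constrained rules, and each such symbol is assigned one of the two tests, which its rules use positively or negatively. This is the class $\mathrm{BTVTAM}^R_{\neg R}$ of~\cite{CJP}. Without brother tests it is $\VT^R_{\neg R}$. If moreover all tests are positive, it is $\VT^R$.

\subsection{Determinism and Closure Properties}

\begin{thm}\label{th:det}
Let $R$ be $\top$ or $\equiv$. From an $R$-automaton $\A$ one can compute, in time $2^{O(|\A|^2)}$, an equivalent deterministic $R$-automaton in which every term reaches a configuration. The class is effectively closed under Boolean operations, and its membership problem is in PTIME.
\end{thm}

\begin{proof}
We may assume that each push rule pushes its own name: duplicate the pop rules accordingly, which does not affect any test. The new automaton will reach on $t$ the state
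\[
S(t)=\{(q,\rt(m))\mid t\to^*q(m)\}
\]
and a memory $M(t)$. Constants produce $\bot$. A push at $f(t_1,t_2)$ pushes the symbol $\langle S(t_1),S(t_2)\rangle$. The other symbols act on the memory as their category prescribes.

Say that a memory $m$ of $\A$ \emph{fits} $M$ if both are constants, or if
\[
m=r(m_1,m_2),\qquad M=\langle S_1,S_2\rangle(M_1,M_2),
\]
and, for $j=1,2$, we have $(p_j(r),\rt(m_j))\in S_j$ and $m_j$ fits $M_j$. We prove by induction on $t$ that
\begin{equation}\label{eq:fit}
t\to^*q(m)\iff (q,\rt(m))\in S(t)\text{ and $m$ fits }M(t),
\end{equation}
and at the same time we show how to compute $S(t)$. Constants are immediate.

Let $t=f(t_1,t_2)$. By induction, every memory of $\A$ at $t_i$ has the shape of $M(t_i)$. Thus both tests have the same results in all runs of $\A$ and in the new automaton. Call a rule $r$ for $f$ \emph{enabled} if these results satisfy its constraint and if $p_1(r)$ and $p_2(r)$ occur in $S(t_1)$ and $S(t_2)$ respectively. Then $S(t)$ consists of the following pairs, for enabled rules $r$.
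\begin{itemize}
\item For $\PUSH$: the pairs $(q(r),r)$.
\item For $\INT_i$: the pairs $(q(r),\gamma)$ with $(p_i(r),\gamma)\in S(t_i)$.
\item For $\POP_{ij}$ with $M(t_i)=\bot$: the pairs $(q(r),\bot)$ such that $r$ reads $\bot$ and $(p_i(r),\bot)\in S(t_i)$.
\item For $\POP_{ij}$ with $M(t_i)=\langle S_1,S_2\rangle(M_1,M_2)$: the pairs $(q(r),\gamma)$ such that $r$ reads some $r_0$ with $(p_i(r),r_0)\in S(t_i)$ and $(p_j(r_0),\gamma)\in S_j$.
\end{itemize}
The first three cases, together with \eqref{eq:fit} for them, follow directly from the induction hypothesis. In the last case, every run gives a listed pair and a memory that fits $M_j$.

Conversely, take a listed pair and any $m$ with root $\gamma$ that fits $M_j$. At least one such $m$ exists, because $(S_j,M_j)=(S(u),M(u))$ for a proper subterm $u$ of $t$. The term $t_i$ reaches the state $p_i(r)$ with some memory $r_0(m_1,m_2)$. If we replace $m_j$ by $m$, this memory still fits $M(t_i)$, so it is still reachable in that state. Applying $r$ gives $q(r)(m)$. This completes the induction.

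The final states are the sets $S$ in which a final state of $\A$ occurs. Complementing this set complements the language. For intersection, take the product of two automata obtained in this way, pairing both states and memory symbols; their memories always have the same shape. Finally, $S(t)$ and $M(t)$ can be computed bottom-up in polynomial time.
\end{proof}

\subsection{Decision Problems}

\begin{thm}\label{th:main}
The decision problems for $R$-automata are as follows, where each complexity class indicates completeness for that class.
\begin{center}
\begin{tabular}{c|c|c|c}
$R$ & brother tests & emptiness & universality, inclusion\\ \hline
$\top$ & yes & EXPTIME & EXPTIME\\
$\equiv$ & no & EXPTIME & 2-EXPTIME\\
$\equiv$ & yes & 2-EXPTIME & 2-EXPTIME\\
$=$ & no & EXPTIME & undecidable\\
$=$ & yes & undecidable & undecidable
\end{tabular}
\end{center}
The upper bounds allow constraints on all transitions. The lower bounds hold for restricted automata.
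\end{thm}

The undecidability of universality, and hence of inclusion, is \cite[Theorem~3.10]{CJP}. The other lower bounds are proved in Section~\ref{sec:lower}. The upper bounds rely on the following theorem, proved in Section~\ref{sec:empty}.

\begin{thm}\label{th:detempty}
Emptiness of deterministic $R$-automata, with both tests on all transitions, is in PTIME when $R$ is $\top$. It is in EXPTIME when $R$ is $\equiv$ or $=$.
\end{thm}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:main}]
If there is no brother test, give each rule its own copy of the input symbol that it reads. This makes the automaton deterministic and preserves emptiness, so Theorem~\ref{th:detempty} gives the two EXPTIME bounds in the rows without brother tests. For the other bounds, Theorem~\ref{th:det} reduces the problem to emptiness of a deterministic automaton of exponential size. We then apply Theorem~\ref{th:detempty}.
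\end{proof}

\section{Emptiness Decision for Deterministic Automata}\label{sec:empty}

Fix a deterministic $R$-automaton $\A$, where $R$ is $\top$, $\equiv$ or $=$. A term is \emph{live} if it reaches a configuration. Its \emph{key} is then the $R$-class of its memory. Since $R$ is a congruence, $h(s,s')$ is well defined for keys $s,s'$ and $h\in\Gamma_2$. Let $T(q,s)$ be the set of live terms with state $q$ and key $s$.

\subsection{Origins and Extensions}
We begin with two polynomial normalizations.

First, two live terms have exactly one of three \emph{outcomes}: $\eq$ if they are equal, $\same$ if they are distinct and have the same key, and $\dif$ if their keys differ. We split the rules so that each binary rule requires exactly one outcome.

Second, we record in the state whether the memory is $\bot$. To maintain this bit through pops, we record in each pushed symbol the bits of its two sons. These annotations are determined by the memory, so no test is affected. We delete the rules that pop $\bot$ in a state whose bit says that the memory is not $\bot$. The remaining rules that pop $\bot$ from argument $i$ behave like $\INT_i$ rules. We call rules of both kinds \emph{internal, keeping argument $i$}. From now on, a \emph{pop rule} reads a binary memory symbol.

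Let $r$ be a rule for $f\in\Sigma_2$ and let $t$ have state $p_i(r)$. A \emph{partner} of $t$ for $(r,i)$ is a live term $u$ with state $p_{3-i}(r)$ such that $t$ and $u$ have the outcome required by $r$. For such a $u$ we put $r_1[t,u]=f(t,u)$ or $r_2[t,u]=f(u,t)$, according to the value of $i$.

An \emph{origin} is a live term whose root is a constant or a push symbol. The \emph{elementary extensions} of a live term $t$ are defined inductively as the terms of the following two forms.
\begin{enumerate}
\item[(a)] $r_i[t,u]$, where $r$ is internal and keeps argument $i$.
\item[(b)] $r'_i[v,u']$, where $v$ is an extension of $r_j[t,u]$, the rule $r$ pushes a symbol $h$, and $r'$ is a $\POP_{ij}$ rule that reads $h$.
\end{enumerate}
Here an \emph{extension} is the result of zero or more elementary extensions.

\begin{lem}\label{lem:unique}
Every extension of $t$ is live and has the same memory as $t$. A live term that is not an origin has exactly one presentation of form \textup{(a)} or \textup{(b)}, and an origin has none. Hence every live term extends exactly one origin, through exactly one chain of elementary extensions.
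\end{lem}

\begin{proof}
The first claim follows by induction on the definition. For the others, use induction on the term, whose root rule is unique by determinism. Only the case of a $\POP_{ij}$ rule reading $h$ needs an argument. The $i$-th son $v$ extends exactly one origin, which has the same memory as $v$. The root rule of this origin therefore pushes $h$, and its $j$-th son is the required $t$.
\end{proof}

\subsection{Counting Equations}
Let $K=\{0<1<2<\omega\}$. \emph{Rounding} replaces every cardinal above $2$ by $\omega$, and it induces an addition and a multiplication on $K$, with $0\cdot\omega=0$. An infinite sum is the supremum of its finite subsums. We define a decrement by $0^-=1^-=0$, $2^-=1$ and $\omega^-=\omega$.

For each key $s$ we introduce unknowns in $K$. Their intended meanings are as follows:
\begin{itemize}
\item $c_q(s)$ counts $T(q,s)$, and $o_q(s)$ counts the origins in this set;
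\item $e_{pq}(s)$ and $w_{pq}(s)$ count the elementary extensions and the extensions, with state $q$, of a term of $T(p,s)$;
\item $\nu_{r,i}(s)$ counts the partners for $(r,i)$ of a term with key $s$;
\item $z(s)$ counts the accepted terms.
\end{itemize}
The partners with a given key $s'$ are counted by the following expression, in which $p_1,p_2$ and the outcome are those of $r$:
\[
\mu_{r,i}(s,s')=
\begin{cases}
1 & \text{for $\eq$, if $s=s'$ and $p_1=p_2$,}\\
c_{p_1}(s)^- & \text{for $\same$, if $s=s'$ and $p_1=p_2$,}\\
c_{p_{3-i}}(s) & \text{for $\same$, if $s=s'$ and $p_1\ne p_2$,}\\
c_{p_{3-i}}(s') & \text{for $\dif$, if $s\ne s'$,}\\
0 & \text{otherwise.}
\end{cases}
\]
The equations are
\begin{align}
\nu_{r,i}(s)&=\sum_{s'}\mu_{r,i}(s,s'),\qquad\qquad
z(s)=\sum_{s'}\sum_{q\in Q_{\mathsf f}}c_q(s'),\label{eq:nu}\\
o_q(s)&=n_q(s)+\sum_{r}\ \sum_{h_r(s_1,s_2)=s}c_{p_1(r)}(s_1)\,\mu_{r,1}(s_1,s_2),\label{eq:o}\\
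e_{pq}(s)&=\sum_{(r,i)}\nu_{r,i}(s)+\sum_{(r,r')}\sum_{s'}\mu_{r,j}(s,s')\,w_{q(r),p_i(r')}(s^+)\,\nu_{r',i}(s^+),\label{eq:e}\\
w_{pq}(s)&=[p=q]+\sum_{p'}w_{pp'}(s)\,e_{p'q}(s),\label{eq:w}\\
c_q(s)&=\sum_p o_p(s)\,w_{pq}(s).\label{eq:c}
\end{align}
In \eqref{eq:o}, $n_q(s)$ is the rounded number of constants in $T(q,s)$. The rule $r$ ranges over the push rules with target $q$, and $h_r$ is the symbol it pushes.

In \eqref{eq:e}, the first sum ranges over the internal rules $r$ keeping argument $i$, with $p_i(r)=p$ and $q(r)=q$. The second ranges over the pairs in which $r'$ is a $\POP_{ij}$ rule with target $q$, and $r$ pushes the symbol $h$ read by $r'$, with $p_j(r)=p$. The key $s^+$ is $h(s,s')$ if $j=1$, and $h(s',s)$ if $j=2$.

The right-hand sides are monotone, so there is a least solution. It may overestimate the counts, since $\omega^-=\omega$ whereas $3-1=2$. The next lemma shows that this is harmless.

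\begin{lem}\label{lem:count}
In the least solution, $c_q(s)\ne0$ if and only if $T(q,s)\ne\emptyset$. Consequently, for any key $s$, we have $z(s)\neq0$ if and only if $L(\A)\ne\emptyset$.
\end{lem}

\begin{proof}
\emph{Every term is counted.} We show by induction on $n$ that, when only terms of height at most $n$ are counted and the counts are rounded, $c_q(s)$ bounds the size of $T(q,s)$, and $w_{pq}(s)$ bounds the number of extensions with state $q$ of each $t\in T(p,s)$. This is trivial for $n=0$.

Assume it for $n$. A term with key $s$ and height at most $n$ has at most $\mu_{r,i}(s,s')$ partners with key $s'$ and height at most $n$. In the case with a decrement, this holds because the term itself is counted in $c_{p_1}(s)$ and is not its own partner. The proper subterms of a term of height at most $n+1$ have height at most $n$. So \eqref{eq:e} bounds the numbers of elementary extensions of height at most $n+1$, then \eqref{eq:w} bounds the numbers of extensions, and \eqref{eq:o} bounds the numbers of origins. By Lemma~\ref{lem:unique}, \eqref{eq:c} bounds the number of terms.

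\medskip
\emph{A nonzero count has a witness.} Call two distinct terms \emph{twins} if they reach the same configuration. Suppose that $f(t_1,t_2)$ is live and that $t_i$ has a twin. Let $\tau$ exchange $t_i$ with this twin and fix all other terms. The sons of $f(\tau t_1,\tau t_2)$ have the same configurations and the same outcome as $t_1,t_2$. Hence this term is a twin of $f(t_1,t_2)$. By induction, a live term has a twin whenever one of its subterms does.

For a set $U$ of live terms, define its \emph{weight} $\|U\|\in K$ to be $\omega$ if some member of $U$ has a twin, in $U$ or not, and to be the rounded size of $U$ otherwise. We use three facts.

\smallskip
(W1) Weight is additive on disjoint unions. Moreover, let $B_t$, for $t\in U$, be disjoint sets of live terms such that every member of $B_t$ has $t$ as a subterm and $\|B_t\|\ge\alpha$. Then
\[
\Bigl\|\bigcup_{t\in U}B_t\Bigr\|\ge\|U\|\,\alpha.
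\]
This follows from additivity if no member of $U$ has a twin, and from the preceding paragraph otherwise.

\smallskip
(W2) A set of extensions of one term, all with the same state, never has weight $2$. Indeed, any two of its members are twins.

\smallskip
(W3) Evaluate $\mu$ with $c_q(s)=\|T(q,s)\|$. For $t\in T(p_i(r),s)$, the partners with key $s'$ have weight at least $\mu_{r,i}(s,s')$, with one possible exception. If $\mu_{r,i}(s,s')=c_{p_1}(s)^-$ and $c_{p_1}(s)=\omega$, we claim only weight at least $2$.

To prove (W3), only the case with a decrement needs attention. The partners then form $T\setminus\{t\}$, where $T=T(p_1,s)$. If $\|T\|\le2$, the count is exact. If $|T|\ge3$, two partners remain. Otherwise $T$ contains a term with a twin. Since $T$ is closed under taking twins, it consists of two twins, and $T\setminus\{t\}$ has weight $\omega$.

\smallskip
We now give values to the unknowns. Let $c_q(s)$ and $o_q(s)$ be the weights of the sets they are meant to count. Let $e_{pq}(s)$ and $w_{pq}(s)$ be the minima of the corresponding weights over $t\in T(p,s)$, the empty minimum being $\omega$. Define $\nu$ and $z$ by \eqref{eq:nu}. We claim that in every equation the left side is at least the right side.

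For \eqref{eq:w} and \eqref{eq:c}, this follows from Lemma~\ref{lem:unique} and (W1). For \eqref{eq:o}, it follows from (W1) and (W3). The exception in (W3) does not matter there, since the other factor is then $\omega$, and $\omega\cdot2=\omega$.

For \eqref{eq:e}, write $\alpha\succeq\beta$ when $\alpha\ge\min(\beta,2)$. This relation is preserved by sums and products in $K$. Fix $t\in T(p,s)$. By (W3), the weight of each set of partners is $\succeq$ the corresponding value of $\mu$, or of $\nu$ when all keys are allowed. An elementary extension of form (a) is obtained by choosing a partner. One of form (b) is obtained by choosing a partner for the push, then an extension, then a partner for the pop. Different choices give different terms, by Lemma~\ref{lem:unique}. Applying (W1) at each choice shows that the weight of the elementary extensions of $t$ with state $q$ is $\succeq$ the right side of \eqref{eq:e}. By (W2) this weight is not $2$, so it is at least the right side. This proves the claim.

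By the Knaster--Tarski theorem, the least solution lies below these values. In particular, it has $c_q(s)=0$ whenever $T(q,s)$ is empty.
\end{proof}

If $R$ is $\top$, there is a single key, so there are polynomially many unknowns. Iteration from zero finds the least solution in polynomial time. This proves the first part of Theorem~\ref{th:detempty}.

\subsection{Solving the Equations}
Now let $R$ be $\equiv$ or $=$. The keys are the terms over a signature $\Lambda$. For $=$ we have $\Lambda=\Gamma$, and for $\equiv$ the signature $\Lambda$ has one constant and one binary symbol.

Collect the unknowns at $s$ into a vector $x(s)\in V=K^d$, where $d$ is polynomial in $|\A|$. Write $x[s,s']$ for the tuple $(x(h(s,s')))_{h\in\Lambda_2}$. After separating the summands with $s'=s$ from the others, the equations take the form
\begin{equation}\label{eq:sys}
x(s)=b_x(s)+E\bigl(x(s),x[s,s]\bigr)+\sum_{s'\ne s}G\bigl(x(s),x(s'),x[s,s'],x[s',s]\bigr).
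\end{equation}
The term $b_x(s)$ comes from \eqref{eq:o}. It is a fixed vector when $s$ is a constant, and otherwise
\[
b_x(h(s,s))=H^=_h(x(s)),\qquad b_x(h(s,s'))=H^{\ne}_h(x(s),x(s'))\quad(s\ne s').
\]
The maps $E,G,H^=_h,H^{\ne}_h$ are monotone and computable in polynomial time. We shall use nothing else about them. Since $|V|=4^d$, the following proposition and Lemma~\ref{lem:count} complete the proof of Theorem~\ref{th:detempty}.

\begin{prop}\label{prop:solve}
The values at the constants of the least solution of \eqref{eq:sys} can be computed in time polynomial in $|\A|$ and $|V|$.
\end{prop}

The proof needs two lemmas. Below, $D$, $D'$ and $D_0$ denote finite sets of keys that contain $\Lambda_0$ and are closed under subterms. They are stored with shared subterms. A key with a son outside $D$ is itself outside $D$.

Let $x_D$ be the least solution, on all keys, of \eqref{eq:sys} with the sum restricted to $s'\in D\setminus\{s\}$. For a monotone map $\Phi:V\to V$, put
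\begin{gather*}
\Phi^=(v)=\bigl(\Phi(H_h^=(v))\bigr)_h,\qquad
\Phi^{\ne}(v,v')=\bigl(\Phi(H_h^{\ne}(v,v'))\bigr)_h,\\
G_\Phi(v,v')=G\bigl(v,v',\Phi^{\ne}(v,v'),\Phi^{\ne}(v',v)\bigr).
\end{gather*}
Let $\Phi_D$ be the least monotone map satisfying, for all $u\in V$,
\begin{equation}\label{eq:phi}
\Phi(u)=u+E\bigl(\Phi(u),\Phi^=(\Phi(u))\bigr)+\sum_{s'\in D}G_\Phi\bigl(\Phi(u),x_D(s')\bigr).
\end{equation}
Both $x_D$ and $\Phi_D$ are nondecreasing in $D$, and $x_D$ lies below the least solution of \eqref{eq:sys}. The first lemma says that $\Phi_D$ describes all keys outside $D$.

\begin{lem}\label{lem:generic}
If $D\subseteq D'$ and $s\notin D$, then $x_{D'}(s)\ge\Phi_D(b_{x_{D'}}(s))$, with equality when $D'=D$. The map $\Phi_D$ and the restriction of $x_D$ to $D$ are computable in time polynomial in $|\A|$, $|D|$ and $|V|$.
\end{lem}

\begin{proof}
Put $x=x_{D'}$, and let $\Phi_0=0,\Phi_1,\ldots$ be the iterates of \eqref{eq:phi}. Suppose that $x(s)\ge\Phi_n(b_x(s))$ for all $s\notin D$. Fix such an $s$ and put $v=\Phi_n(b_x(s))$. The keys having $s$ as a son are outside $D$, and $x\ge x_D$. Hence, for every $s'\in D$,
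\[
x[s,s]\ge\Phi_n^=(v),\qquad
x[s,s']\ge\Phi_n^{\ne}(v,x_D(s')),\qquad
x[s',s]\ge\Phi_n^{\ne}(x_D(s'),v).
\]
Also $D\subseteq D'\setminus\{s\}$. The equation for $x(s)$ now gives $x(s)\ge\Phi_{n+1}(b_x(s))$. This proves the inequality.

Next consider a finite system whose unknowns are a map $y:D\to V$ and a monotone map $\Psi:V\to V$. Extend $y$ to all keys, by induction on height, through $\bar y(s)=\Psi(b_{\bar y}(s))$ for $s\notin D$. The equations are those of $x_D$ at the keys of $D$, evaluated on $\bar y$, together with \eqref{eq:phi} for $\Psi$, with $y$ in place of $x_D$. They involve $\bar y$ only at keys whose sons lie in $D$. Iteration from zero finds the least solution $(y,\Psi)$ after at most $3d(|D|+|V|)$ increases, within the stated time.

At a key $s\notin D$, the equation of $x_D$ evaluated on $\bar y$ is exactly the equation for $\Psi(b_{\bar y}(s))$. Thus $\bar y$ solves all the equations of $x_D$, and $x_D\le\bar y$.

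Conversely, by the inequality already proved and induction on height, the extension of $x_D|_D$ by $\Phi_D$ lies below $x_D$. So the right-hand sides of the finite system, evaluated at $(x_D|_D,\Phi_D)$, lie below this pair. It follows that $(y,\Psi)\le(x_D|_D,\Phi_D)$ and $\bar y\le x_D$. Therefore $\bar y=x_D$. Then $\Psi$ solves \eqref{eq:phi}, and so $\Psi=\Phi_D$.
\end{proof}

\begin{lem}\label{lem:rep}
Within the same time bound, one can compute $D'\supseteq D$ with $|D'\setminus D|\le2|V|$ such that every value of $x_D$ outside $D$ is taken in $D'\setminus D$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:generic}, the value of $h(s_1,s_2)\notin D$ depends only on $h$, on the values of the sons, and on whether the sons are equal. Start from $D'=D$. While some key outside $D'$ has both sons in $D'$ and a value taken fewer than twice in $D'\setminus D$, add it to $D'$. There are at most $2|V|$ additions.

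We show by induction on height that the value of every $s=h(s_1,s_2)\notin D'$ is then taken twice in $D'\setminus D$. If both sons are in $D'$, this is the stopping condition. Otherwise suppose, by symmetry, that $s_1\notin D'$. Its value is taken by two distinct keys $k,k'\in D'\setminus D$. Consider the two keys
\begin{itemize}
\item $h(k,k)$ and $h(k',k')$, if $s_1=s_2$;
\item $h(k,k')$ and $h(k',k)$, if $s_1\ne s_2$ and their values are equal;
\item $h(k,l)$ and $h(k',l)$ otherwise, where $l\in D'$ has the value of $s_2$.
\end{itemize}
The key $l$ is $s_2$ itself or is given by the induction hypothesis. In each case the two keys are distinct, lie outside $D$, and have the value of $s$. Either both belong to $D'$, or the stopping condition applies to one of them. In both cases this value is taken twice in $D'\setminus D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solve}]
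We maintain two sets $D_0\subseteq D$ with $\Phi_{D_0}=\Phi_D$. Both are initially $\Lambda_0$. Call $v\in V$ \emph{frequent} if at least four keys $k\in D\setminus D_0$ satisfy $x_D(k)\ge v$.

In each round, compute the set $D'$ of Lemma~\ref{lem:rep}. If all values of $x_D$ on $D'\setminus D$ are frequent, stop. Otherwise replace $D$ by $D'$. If this changes $\Phi_D$, also reset $D_0$ to the new $D$.

Since $\Phi_D$ only increases, there are at most $3d|V|$ resets. Between resets, the quantity
\[
\sum_{v\in V}\min\bigl(4,\ |\{k\in D\setminus D_0\mid x_D(k)\ge v\}|\bigr)
\]
strictly increases at each round. Indeed, old values do not decrease, and some added key has a value above a vector that was not frequent. So there are $O(d|V|^2)$ rounds, and $|D|\le|\Lambda_0|+O(d|V|^3)$ throughout. This gives the time bound.

At termination, put $x=x_D$ and $\Phi=\Phi_D=\Phi_{D_0}$. We show that $x$ solves \eqref{eq:sys}, so that it is the least solution. Fix $s$, and consider an omitted summand, with index $s'\notin D$ and $s'\ne s$. By Lemma~\ref{lem:generic}, it equals $G_\Phi(x(s),x(s'))$.

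The value $x(s')$ is frequent, so there are three keys $k\in D\setminus D_0$, different from $s$, with $x(k)\ge x(s')$. For each of them, all the keys $h(s,k)$ and $h(k,s)$ lie outside $D_0$. By Lemma~\ref{lem:generic}, applied to $D_0\subseteq D$, the summand with index $k$ is at least
\[
G_\Phi(x(s),x(k))\ge G_\Phi(x(s),x(s')).
\]
Hence, in every coordinate where an omitted summand is nonzero, the restricted sum already equals $\omega$. Restoring all the omitted summands changes nothing.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

All automata in this section are restricted. They have no pop symbols, and their constants produce $\bot$.

\subsection{Brother Constraints}

\begin{lem}\label{lem:inter}
Let $R$ be $\top$, $\equiv$ or $=$. From restricted $R$-automata $\A_1,\ldots,\A_m$ on the same signature, one can build in polynomial time a restricted $R$-automaton with brother tests that is nonempty if and only if $\bigcap_jL(\A_j)$ is nonempty.
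\end{lem}

\begin{proof}
Take the disjoint union of the automata. We may assume that $\A_j$ has a single final state $a_{j,0}$. Add a symbol $g\in\INT_1$, put $b_1=a_{1,0}$, and add the following rules, all under the test $t_1=t_2$. Memories are omitted from the notation.
\[
g(a_{j,i-1},a_{j,i-1})\to a_{j,i},\qquad g(b_i,a_{i+1,i-1})\to b_{i+1}\qquad(1\le i<m,\ 1\le j\le m).
\]
Put $t^{[0]}=t$ and $t^{[i+1]}=g(t^{[i]},t^{[i]})$. The state $a_{j,i}$ accepts exactly the terms $t^{[i]}$ with $t\in L(\A_j)$. Hence $b_i$ accepts exactly the terms $t^{[i-1]}$ with $t\in L(\A_1)\cap\dots\cap L(\A_i)$. Make $b_m$ the only final state.
\end{proof}

Applied to TA, this gives the lower bound for emptiness in the first row of Theorem~\ref{th:main}. Universality in that row is EXPTIME-hard already for TA.

\subsection{Structural Constraints}
We first encode labels by shapes. Consider binary trees with leaves $\nil$ and inner labels in $\Theta\times I$, where $\Theta=\{\theta_1,\ldots,\theta_l\}$ and $I$ is a finite set of \emph{marks}. The \emph{projection} of such a tree is obtained by erasing the marks. Using constants $a,a'$ and push symbols $g,g',g_{j,\iota}$, define
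\begin{gather*}
z_0=a',\qquad z_{j+1}=g'(z_j,a'),\\
\enc{\nil}=a,\qquad
\enc{(\theta_j,\iota)(u,u')}=g_{j,\iota}\bigl(z_j,g(\enc u,\enc{u'})\bigr).
\end{gather*}
All push rules will push the same symbol, so that $\equiv$ and $=$ coincide on memories. The memory produced by $\enc u$ determines the projection of $u$, and is determined by it.

With a symbol $k\in\INT_1$ that carries the memory test, the \emph{list} $u_1,\ldots,u_N$ is the term
\[
k\bigl(\enc{u_1},k(\enc{u_2},\ldots k(\enc{u_{N-1}},\enc{u_N})\ldots)\bigr).
\]
Let $\mathcal K$ be the one-state automaton that requires a positive test at every $k$. It accepts a list exactly when all its members have the same projection. The complement of $L(\mathcal K)$ is accepted by a two-state automaton that records whether some test has failed. Any TA on this signature can be viewed as a restricted automaton, by allowing both results of the test.

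\begin{thm}
Emptiness is EXPTIME-hard for $\VT^{\equiv}$ and for $\VT^{=}$.
\end{thm}

\begin{proof}
Let $\mathcal B_1,\ldots,\mathcal B_m$ be TA over $\Theta\cup\{\nil\}$, and take $I=\{1,\ldots,m\}$. A TA of polynomial size accepts the lists $u_1,\ldots,u_m$ in which every mark of $u_i$ is $i$ and the projection of $u_i$ belongs to $L(\mathcal B_i)$. Require a positive test at every $k$. The resulting automaton is nonempty exactly when $\bigcap_iL(\mathcal B_i)$ is nonempty.
\end{proof}

\begin{thm}
Universality of $\VT^{\equiv}_{\not\equiv}$ and emptiness of $\mathrm{BTVTAM}^{\equiv}_{\not\equiv}$ are 2-EXPTIME-hard.
\end{thm}

\begin{proof}
Fix an alternating Turing machine with a 2-EXPTIME-complete language. On input $w$ it uses $2^n$ cells, where $n$ is polynomial in $|w|$. We may assume that each nonaccepting configuration has two moves, numbered $1$ and $2$, and that acceptance is witnessed by a finite computation tree. The state is stored in the cell under the head. The \emph{window} of a cell consists of its contents and those of its two neighbours, with end markers at the boundaries. The contents of a cell after move $\tau$ are a function $\mathit{next}_\tau$ of its window.

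We write a configuration as a sequence of blocks, using the standard device of binary addresses. A block consists of $n$ address bits followed by one letter for a window. The sequence is laid out along a branch, with $\nil$ as the other son of each node. It ends in a node with one of four labels: $\exists_1$ or $\exists_2$, followed by one configuration; $\forall$, followed by two; or $\mathit{accept}$. These letters form $\Theta$. We take $I=\{0,1\}$, and call a block marked if its window letter has mark $1$.

Consider the following conditions on a term.
\begin{enumerate}
\item It is a list $u_1,\ldots,u_N$ of trees in this format. Consecutive windows overlap correctly, with end markers exactly at the boundaries. Each configuration has one head, whose state agrees with the closing label. The root configuration of each $u_i$ consists of $w$ followed by blanks, with the initial state on the first cell.
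\item In each configuration, the addresses are $0,1,\ldots,2^n-1$, in this order.
\item Each configuration has exactly one marked block. All marked blocks of $u_i$ have the same address $\alpha_i$.
\item The sequence $\alpha_1,\ldots,\alpha_N$ is $0,1,\ldots,2^n-1$.
\item If one configuration of $u_i$ follows another by move $\tau$, then the centre of its marked window is $\mathit{next}_\tau$ of the marked window of the earlier configuration.
\end{enumerate}
Conditions (1) and (5) each need one deterministic TA. Conditions (2)--(4) each need $n$ of them, one for each address bit. To check an increment, the automaton for bit $b$ remembers that bit and whether all lower bits are $1$. The automaton for the highest bit also excludes overflow. Each of these automata stores only positions within a block, within $w$ or within some $z_j$, together with a bounded number of letters and bits. We thus obtain, in polynomial time, complete deterministic TA $\mathcal B_1,\ldots,\mathcal B_m$ whose intersection expresses (1)--(5).

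If a term satisfies these conditions and is accepted by $\mathcal K$, then all the $u_i$ have the same projection. By (3)--(5), every cell of every move in this projection is correct, so it is an accepting computation tree. Conversely, an accepting computation tree gives such a term: take $2^n$ copies, and mark address $i-1$ in the $i$-th copy. Hence the machine accepts $w$ exactly when
\[
L(\mathcal K)\cap L(\mathcal B_1)\cap\dots\cap L(\mathcal B_m)\ne\emptyset.
\]
Lemma~\ref{lem:inter} gives the result for emptiness. The union of the complements of these languages is accepted by a $\VT^{\equiv}_{\not\equiv}$ of polynomial size, which gives the result for universality.
\end{proof}

\subsection{Syntactic Constraints}

\begin{thm}
Emptiness of $\mathrm{BTVTAM}^{=}_{\ne}$ is undecidable.
\end{thm}

\begin{proof}
We reduce from the halting problem for a deterministic Turing machine on the empty input. A \emph{step} is a word of pairs of letters whose two tracks are configurations $c,c'$, padded with blanks to equal length, such that $c'$ is the successor of $c$. Steps form a regular language. We write a word $x_1\cdots x_l$ as the term $x_1(a,x_2(a,\ldots x_l(a,a)\ldots))$, where the $x_i$ are push symbols. We join steps $(c_1,c'_1),\ldots,(c_N,c'_N)$ into a list with $k\in\INT_1$, as above. The $i$-th occurrence of $k$ from the root then compares the memories produced by steps $i$ and $i+1$.

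For $\varepsilon\in\{0,1\}$, the automaton $\A_\varepsilon$ checks the regular conditions that the input is a list of steps, that $c_1$ is initial and that $c'_N$ is halting. It guesses the parity of the index of each step, and verifies these guesses along the list. While reading step $i$, it pushes $c'_i$ if $i$ has parity $\varepsilon$, and it pushes $c_i$ otherwise. At the $i$-th occurrence of $k$, it requires equal memories if $i$ has parity $\varepsilon$, and allows both results otherwise.

Thus $\A_\varepsilon$ checks that $c'_i=c_{i+1}$ for all $i<N$ of parity $\varepsilon$. The intersection $L(\A_0)\cap L(\A_1)$ is nonempty exactly when the machine halts. Lemma~\ref{lem:inter} concludes the proof.
\end{proof}

Universality is a special case of inclusion, so Theorem~\ref{th:main} is now proved.

\section{Sufficient Conditions for Emptiness Decision}\label{sec:general}

Let $R$ now be an arbitrary equivalence on $\T(\Gamma)$. Theorem~3.2 of~\cite{CJP} states that emptiness of $\VT^R_{\neg R}$ is decidable under two hypotheses:
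\begin{enumerate}
\item[(i)] the memory languages of all automata in $\VT^R$ are effectively regular;
\item[(ii)] the classes of $R$ are finite and can be enumerated.
\end{enumerate}
We remove (ii) and weaken (i). As in~\cite{CJP}, we replace negative tests by positive tests against complements of classes. The difference is that we collect representatives of classes instead of individual memories.

\begin{thm}\label{th:general}
Suppose that a TA for the $R$-class of $m$ can be computed from $m$. Then emptiness is decidable for $\VT^R_{\neg R}$ if and only if it is decidable for $\VT^R$.
\end{thm}

\begin{proof}
Only one direction needs a proof. Every regular set $L\subseteq\T(\Gamma)$ is the memory language of a state $p_L$ of an unconstrained VTAM on fresh input symbols. This VTAM runs a TA for $L$ and copies its input into the memory. If $L$ is a union of classes, then a positive test against $p_L$ can succeed exactly when the other memory belongs to $L$.

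Let $\A$ be in $\VT^R_{\neg R}$. For each state $q$ we maintain a set $W_q\subseteq M(\A,q)$ of at most two inequivalent memories, initially empty. Let $L_q$ be the set of memories that are inequivalent to some member of $W_q$. This set is empty, the complement of one class, or all of $\T(\Gamma)$, so it is effectively regular.

Form $\A^+\in\VT^R$ as follows. In each negative rule whose discarded argument has state $q$, replace that state by $p_{L_q}$ and make the test positive. Since $W_q\subseteq M(\A,q)$, induction on runs gives $M(\A^+,q)\subseteq M(\A,q)$ for all states $q$ of $\A$.

For each $q$ with $|W_q|<2$, ask whether $M(\A^+,q)$ contains a memory outside the classes represented in $W_q$. One additional positive rule turns this into an emptiness question for $\VT^R$. If the answer is yes, find such a memory by enumerating runs, which is possible because $R$ is decidable. Add it to $W_q$ and rebuild $\A^+$. This happens at most $2|Q|$ times.

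At the end, for every $q$, either $|W_q|=2$ or every memory in $M(\A^+,q)$ is equivalent to a member of $W_q$. In both cases, a memory that is inequivalent to some member of $M(\A^+,q)$ belongs to $L_q$. Induction on the runs of $\A$ now gives $M(\A,q)\subseteq M(\A^+,q)$. So $\A$ is empty exactly when $\A^+$ is empty.
\end{proof}

\begin{cor}
Hypothesis \textup{(i)} alone implies that emptiness of $\VT^R_{\neg R}$ is decidable.
\end{cor}

\begin{proof}
By (i), emptiness of $\VT^R$ is decidable. A positive rule that keeps an argument in state $p_{\T(\Gamma)}$ and tests it against $p_{\{m\}}$ produces exactly the class of $m$. By (i) again, this class is effectively regular, so Theorem~\ref{th:general} applies.
\end{proof}

\section{Conclusion}

For structural and syntactic tests on memories, with or without brother tests, allowing constraints on push and pop transitions does not increase the complexity of emptiness, universality or inclusion. The reachable memories need no longer form a regular set. Instead, Lemma~\ref{lem:generic} and the proof of Proposition~\ref{prop:solve} show that, for a deterministic automaton, the keys reachable in each state are recognized by a Bogaert--Tison automaton with the exponential state set $D\cup V$.

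Theorem~\ref{th:general} concerns constraints on internal transitions only. We leave open whether a comparable criterion exists for arbitrary equivalences when push transitions are constrained.

\end{document}
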